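\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\clow}{c^*_{\rm low}}
\newcommand{\cupp}{c^*_{\rm up}}

\title{Spreading speeds of chemotaxis systems with logistic source and consumption under strong attraction and strong repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a localized population spreads in the system
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-uv\qquad\text{on }\R^N
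\]
when $|\chi|$ is not small. For bounded solutions that are one-dimensional or radial, we prove that the spreading speed is $2\sqrt a$ for every $\chi\le0$, every $\tau>0$ and every initial distribution of the chemical. For $N=1$, $\tau=1$ and a chemical that initially equals $1$ outside a compact set, we prove that the lower and upper spreading speeds are $\chi^{1/2+o(1)}$ as $\chi\to\infty$, for all $a,b>0$. They are of exact order $\sqrt\chi$ if $b<1/3$ and the chemical is initially uniform. The first result rests on a transformation of the tail mass that lowers the sensitivity. The second uses entropies of the hyperbolic system obtained in the limit $\chi\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the invasion speed in the chemotaxis system
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),&(t,x)\in(0,\infty)\times\R^N,\\
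\tau v_t=\Delta v-uv,&(t,x)\in(0,\infty)\times\R^N,
\end{cases}
\end{equation}
with $a,b,\tau>0$ and $\chi\in\R$. A species of density $u$ grows logistically and consumes a chemical of concentration $v$, which attracts it if $\chi>0$ and repels it if $\chi<0$. For $\chi=0$ the first equation is the Fisher--KPP equation, and compactly supported populations spread at speed $2\sqrt a$ \cite{AW}.

In brief, our results are as follows. Theorems \ref{T-low} and \ref{T-up} identify $1/2$ as the exponent with which the speed grows under strong attraction. Theorem \ref{T-rep} shows that repulsion of any strength leaves the speed of one-dimensional and radial solutions equal to $2\sqrt a$.

The closest earlier work is that of Hassan, Shen and Zhang \cite{HSZ}. They proved that global bounded solutions of \eqref{main} spread at a finite speed which is at least $2\sqrt a$. They also showed \cite[Theorem 1.3]{HSZ} that the speed equals $2\sqrt a$ in two situations. In the first, $v(0,\cdot)$ decays at infinity. In the second, $\tau=1$, the data are smooth, $1-v(0,\cdot)$ is nonnegative and compactly supported, and $0<-\chi\ll1$. Their one-dimensional simulations indicate that no negative $\chi$ raises the speed and that large positive $\chi$ does. They left this picture as an open problem \cite[Remark 1.3(2)]{HSZ}.

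For related consumption models, traveling waves are constructed in \cite{AHW,LNYT}, and a square-root dependence of the speed on the sensitivity is obtained by formal asymptotics in \cite{NCH}. When the chemical is produced rather than consumed, conditions for the speed $2\sqrt a$ are given in \cite{SSX,SX}, and the speed-up of traveling waves by repulsion is studied in \cite{AHS,GHT}. Since \eqref{main} has no comparison principle, results on traveling waves do not directly yield spreading speeds. We work with the initial value problem throughout.

\subsection{Notations and definitions}

We use the setting of \cite{HSZ}. Let $X$ be the space of bounded uniformly continuous functions on $\R^N$, and let $X_1$ consist of those $w\in X$ whose first derivatives lie in $X$. We write $X_1^+$ for the nonnegative elements of $X_1$, and $X_c^+$ for the nonnegative, nonzero, compactly supported elements of $X$. For a global classical solution $(u,v)$ with data $(u_0,v_0)\in X_c^+\times X_1^+$, put
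\begin{align*}
\clow&=\sup\Big\{c>0:\ \liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)>0\Big\},\\
\cupp&=\inf\Big\{c>0:\ \lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=0\Big\}.
\end{align*}
Then $\clow\le\cupp$. If they agree, their common value is the \emph{spreading speed}. For attraction we assume
\begin{equation}\tag{H}\label{H}
N=1,\quad\tau=1,\quad u_0\in X_c^+,\quad v_0\in X_1^+,\quad v_0\le1,\quad v_0=1\text{ outside a compact set}.
\end{equation}
Under \eqref{H} the solution is global and bounded for every $\chi>0$; see Lemma \ref{L-poly}.

\subsection{Main results, biological interpretations, and techniques}

We begin with strong attraction.

\begin{tm}[Lower bound of spreading speeds]\label{T-low}
For each $b>0$ there are $c_0>0$ and $\chi_0>1$, depending only on $b$, such that the following hold under \eqref{H} for all $a>0$ and $\chi\ge\chi_0$.
\begin{itemize}
\item[(1)] $\displaystyle \clow\ge c_0\,\frac{\sqrt{a\chi}}{(\ln\chi)^2}$.
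\item[(2)] If in addition $b<1/3$, $u_0\in X_1$ and $v_0\equiv1$, then $\clow\ge c_0\sqrt{a\chi}$.
\end{itemize}
\end{tm}

The exponent is optimal, because of the following elementary estimate.

\begin{tm}[Upper bound of spreading speeds]\label{T-up}
Under \eqref{H}, for all $a,b,\chi>0$,
\[
\cupp\le\sqrt{a\big(4+(1+b^{-1})\chi\big)}.
\]
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] The two theorems give, for all $a,b>0$,
\[
\lim_{\chi\to\infty}\frac{\ln\clow}{\ln\chi}=\lim_{\chi\to\infty}\frac{\ln\cupp}{\ln\chi}=\frac12 .
\]
Up to a logarithmic factor, a population that climbs the gradient it creates invades as if its diffusivity were of order $\chi$.

\item[(2)] After rescaling, the principal part of the equations for $m=uv$ and $p=v_x$ is a viscous approximation of
\begin{equation}\label{TW}
m_t+(mp)_x=0,\qquad p_t+m_x=0 .
\end{equation}
This is the deposition model of T\'oth and Werner \cite{TW}, who studied its entropies, Riemann invariants and invariant regions; see also \cite{TV}. Theorem \ref{T-low}(2) adapts their invariant regions to the source terms present here.

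\item[(3)] That argument breaks down for $b>1/3$. For Theorem \ref{T-low}(1) we instead bound the mass ahead of each level of $v$ from below. The difficulty is that a small mass might concentrate and be destroyed by the term $-bu^2$. We offset this loss by weighting the mass with the primitive of an entropy of \eqref{TW}. The idea of pairing a conserved density with the primitive of another comes from the interaction identities used for conservation laws; see \cite{GP}. The cost of the weight is controlled by the entropy dissipation, and the dissipation is controlled by the distance that the front has traveled.
\end{itemize}
\end{rk}

Our last theorem treats repulsion.

\begin{tm}[Existence of spreading speeds]\label{T-rep}
Let $a,b,\tau>0$ and $\chi\le0$. Let $(u,v)$ be a global bounded solution of \eqref{main} with $(u_0,v_0)\in X_c^+\times X_1^+$. If $N\ge2$, assume that $u_0$ and $v_0$ are radial. Then
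\[
\clow=\cupp=2\sqrt a .
\]
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] For one-dimensional and radial solutions, this removes from \cite[Theorem 1.3(2)]{HSZ} the smallness of $|\chi|$, the condition $\tau=1$, the compact support of $1-v_0$ and the extra regularity. In this geometry a consumed repellent has no effect on the asymptotic speed.
\item[(2)] The use of cumulative masses in radial chemotaxis goes back to \cite{JL}. The observation made here is that the tail mass, multiplied by a suitable exponential of $v$, satisfies the same differential inequality as $u$, with $\chi$ replaced by $\chi(1-\tau)/(1+\tau)$. For small $\tau$ we iterate this step. For $\tau\ge1/2$ a single weighted $L^2$ estimate suffices.
\end{itemize}
\end{rk}

\subsection{Relation to the numerical simulations and open questions}

The simulations in \cite[Sections 6.1--6.3]{HSZ} have $N=1$, $a=b=\tau=1$ and $v_0\equiv1$. Theorems \ref{T-low}(1) and \ref{T-rep} cover this setting and confirm the behavior observed for large positive and for negative $\chi$. We do not prove that a single threshold separates the two regimes, nor that $\clow=\cupp$ for large $\chi$. We also leave open the removal of the logarithm for $b\ge1/3$, the extension of Theorem \ref{T-low} to $\tau\ne1$ or $N\ge2$, and Theorem \ref{T-rep} for nonradial data.

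Section 2 collects known estimates and basic identities. Theorems \ref{T-low}, \ref{T-up} and \ref{T-rep} are proved in Sections 3, 4 and 5. The appendix contains the proof of Lemma \ref{L-poly}.

\section{Preliminary}

\subsection{Known estimates for bounded solutions}

The following statements are Theorem 1.1, Theorem 1.2(1), Lemma 2.2 and Lemmas 2.3--2.4 of \cite{HSZ}, in the form in which we use them.

\begin{prop}[\cite{HSZ}]\label{P}
Let $(u,v)$ be a global bounded solution of \eqref{main} with data in $X_c^+\times X_1^+$.
\begin{itemize}
\item[(1)] $\clow\ge2\sqrt a$, and $(u,v)\to(a/b,0)$ locally uniformly as $t\to\infty$.
\item[(2)] There are $C,c_1>0$ such that $u(t,x)\le Ce^{-\sqrt a(|x|-c_1t)}$.
\item[(3)] For each $t_1>0$, the functions $u,v$, their first derivatives and their second space derivatives are bounded and uniformly H\"older continuous for $t\ge t_1$. For $v$ one may take $t_1=0$ if $u_0\in X_1$ and $v_0\equiv1$.
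\item[(4)] For each $R>0$ there is $C$ such that $u(t,x)\le Cu(t,y)^{1/2}$ for $t\ge1$ and $|x-y|\le R$. For each $\delta>0$ there are $C,t_1$ such that $|\nabla v|\le\delta+Cu^{1/2}$ for $t\ge t_1$.
\end{itemize}
\end{prop}

By (2), (3) and interior Schauder estimates, all derivatives of $u$ and $v$ are bounded for $t\ge1$. Moreover, $u$ and its derivatives are $O(e^{-\sqrt a|x|})$, locally uniformly in $t>0$. Under \eqref{H} we have $u>0$ and $0<v\le1$ for $t>0$. Since $(\partial_t-\partial_x^2)(1-v)=uv\le u$, the same decay then holds for $1-v$ and its derivatives. Taylor's formula gives, for nonnegative $w\in C^2(\R)$,
\begin{equation}\label{glaeser}
w'(x)^2\le4w(x)\sup_{|y-x|\le1}\big(w(y)+|w''(y)|\big),
\end{equation}
so $u_x^2/u$ decays exponentially too. These facts justify all integrations up to infinity below.

\subsection{Rescaling and basic identities}\label{S-scale}

In this subsection and in Sections 3 and 4, assume \eqref{H} and $\chi>0$. Put $\eps=1/\chi$ and replace $(u,v)$ by $(a^{-1}u,v)(t/a,\sqrt{\chi/a}\,x)$. This divides all speeds by $\sqrt{a\chi}$. With
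\[
p=v_x,\qquad m=uv,\qquad\zeta=1-v,\qquad h=m-\tfrac34p^2,
\]
the system becomes
\begin{equation}\label{scaled}
u_t+(up)_x=\eps u_{xx}+u(1-bu),\qquad v_t=\eps v_{xx}-m .
\end{equation}
It follows that
\begin{equation}\label{mp}
m_t+(mp)_x=\eps m_{xx}+S,\qquad p_t+m_x=\eps p_{xx},
\end{equation}
where
\begin{equation}\label{S}
S=m+u\big(p^2-(1+b)m\big)-2\eps pu_x,\qquad u_x=\frac{m_x}v-\frac{mp}{v^2},
\end{equation}
and that
\begin{equation}\label{fisher}
(\partial_t-\eps\partial_x^2)\frac{p^2}{2v}=-pu_x-\frac{up^2}{2v}-\frac\eps v\Big(p_x-\frac{p^2}v\Big)^2 .
\end{equation}
Define
\[
\cA w=w_t+(pw)_x-\eps w_{xx},\qquad\cP w=w_t+pw_x-\eps w_{xx}.
\]
Then $\cP\zeta=-\cP v=m-p^2$. For any $C^{1,2}$ weight $\omega$ and any decaying $w$,
\begin{equation}\label{rules}
\cA(u\omega)=u\omega(1-bu)+u\,\cP\omega-2\eps u_x\omega_x,\qquad
\cP\int_x^\infty w=\int_x^\infty\cA w .
\end{equation}

In Sections 3 and 4, constants denoted by $C$ or $C_1$ depend only on $b$, and ``$\eps$ small'' means small in terms of $b$. Constants denoted by $C'$ may depend on $\eps$ and on the solution. The symbol $o(T)$ refers to $T\to\infty$ for a fixed solution.

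\begin{lem}\label{L-poly}
The solution is global and bounded. If $\eps$ is small, then $u+|p|\le\eps^{-9}$ on $\R$ for all large $t$.
\end{lem}

\section{Lower bound of spreading speeds}

Throughout this section $\eps$ is small and $\ell=\ln(1/\eps)$. Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,-1]$ and $\psi=1$ on $[0,\infty)$. Put
\[
\cD=\eps\frac{u_x^2}u+\eps p_x^2+\frac{up^2}v+um+m,\qquad
\cB(T)=\int_\R\psi\,p(T,x)^2\,dx+\int_1^T\!\!\int_\R\psi\,\cD\,dx\,dt .
\]
By \eqref{S} and $v\le1$,
\begin{equation}\label{SD}
|S|+\eps\Big(\frac{m_x^2}m+p_x^2\Big)\le C\cD .
\end{equation}
Proposition \ref{P}(1),(3) show that $v\to0$ in $C^2_{\rm loc}$. Together with \eqref{glaeser}, this gives
\begin{equation}\label{behind}
u\to1/b,\qquad m,\ p,\ p^2/v\to0\qquad\text{uniformly on }[-1,0]\text{ as }t\to\infty .
\end{equation}

\subsection{The speed controls the dissipation}

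The first lemma reduces Theorem \ref{T-low} to a lower bound for $\cB$. It uses the standard entropy of consumption systems; see \cite{DLM}.

\begin{lem}\label{L-budget}
Let $\underline c=\clow/\sqrt{a\chi}$. After replacing $x$ by $-x$ if necessary,
\[
\liminf_{T\to\infty}\frac{\cB(T)}T\le C\underline c .
\]
\end{lem}

\begin{proof}
By Proposition \ref{P}(1),(2), $2\sqrt\eps\le\underline c<\infty$. Hence, after a reflection, there are $T_n\to\infty$ and $x_n$ such that
\[
\sqrt\eps\,T_n\le x_n\le2\underline c\,T_n,\qquad u(T_n,x_n)\to0 .
\]

\noindent{\bf Step 1.} We show that almost no mass passes $x_n$ before time $T_n/4$. Let $\varphi(y)=\cos^2(y/4)$ and
\[
J_n(t)=\int_{-2\pi}^{2\pi}u(t,x_n+y)\varphi(y)\,dy .
\]
Young's inequality gives $\eps\varphi''+p\varphi'\ge-(\frac\eps8+\frac{p^2}{2\eps})\varphi$, so
\[
J_n'\ge\int_{-2\pi}^{2\pi}u\varphi\Big(1-\frac\eps8-\frac{p^2}{2\eps}-bu\Big)dy .
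\]
By Proposition \ref{P}(4), $J_n(T_n)\to0$, and there are $\delta,t_1>0$, independent of $n$, such that $J_n'\ge J_n/2$ whenever $t\ge t_1$ and $J_n\le\delta$. Going backward from $T_n$, we obtain for large $n$
\[
J_n(t)\le\delta e^{-(T_n-t)/2},\qquad t_1\le t\le T_n .
\]
The function $I_n(t)=\int\psi(x-x_n)u\,dx$ satisfies $I_n'\le I_n+C'J_n$ for $t\ge t_1$. For $t\le t_1$, Proposition \ref{P}(2) gives $I_n\le C'e^{-x_n/\sqrt\eps}\le C'e^{-T_n}$. Consequently, with $T=T_n/4$,
\begin{equation}\label{tail}
\int_{x_n}^\infty u(t,x)\,dx\le C'e^{-T},\qquad0\le t\le T .
\end{equation}
Apply the Cauchy--Schwarz inequality on $[x_n,C'T]$ and Proposition \ref{P}(2) beyond $C'T$, with $C'$ large. This yields
\begin{equation}\label{tail2}
\int_{x_n}^\infty\sqrt{u(T,x)}\,dx\to0 .
\end{equation}

\noindent{\bf Step 2.} Test the equation for $v$ with $\varphi_1(x/x_n)$, where $\varphi_1\ge0$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$. Together with \eqref{tail}, this gives
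\begin{equation}\label{intm}
\int_1^T\!\!\int\psi m\le Cx_n+CT/x_n+o(T)=Cx_n+o(T).
\end{equation}
Next, let $\eta=u\ln(bu)-u+p^2/(2v)$. By \eqref{scaled} and \eqref{fisher},
\begin{gather*}
\eta_t+\big(pu\ln(bu)\big)_x-\eps\eta_{xx}=-d,\\
d=\eps\frac{u_x^2}u+\frac\eps v\Big(p_x-\frac{p^2}v\Big)^2+\frac{up^2}{2v}+u(bu-1)\ln(bu).
\end{gather*}
Every term of $d$ is nonnegative. Test this identity with $\psi$. The terms containing $\psi'$ and $\psi''$ contribute $o(T)$, by \eqref{behind} and $\int\psi''=0$. Since $u-u\ln(bu)\le\min\{1/b,C\sqrt u\}$, it follows from \eqref{tail2} that
\begin{equation}\label{intd}
\frac12\int\psi\,p(T,x)^2+\int_1^T\!\!\int\psi d\le\frac{x_n}b+o(T).
\end{equation}
Finally, $um\le C(m+d)$, as one sees by treating $bu\le e$ and $bu>e$ separately, and
\[
p_x^2=\Big(p_x-\frac{p^2}v\Big)^2-\frac{p^4}{3v^2}+\frac23\Big(\frac{p^3}v\Big)_x .
\]
Thus $\cD\le C(d+m)+\frac23\eps(p^3/v)_x$. From \eqref{behind}, \eqref{intm} and \eqref{intd} we get $\cB(T)\le Cx_n+o(T)$. Since $x_n\le8\underline c\,T$, the lemma follows.
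\end{proof}

\subsection{Two entropies of the limiting system}

For a $C^2$ function $E(m,p)$ on $[0,\infty)\times\R$, set
\begin{gather*}
\cL E=mE_{mm}-pE_{mp}-E_{pp},\\
Q_E=\int_0^m(pE_m+E_p)(n,p)\,dn,\qquad\cR_E=-\int_0^m(\cL E)(n,p)\,dn .
\end{gather*}
Then $\partial_pQ_E-mE_m=\cR_E$. Writing $D^2E[\xi]$ for the Hessian quadratic form, we obtain from \eqref{mp}
\begin{equation}\label{balance}
E_t+(Q_E)_x-\eps E_{xx}=-\eps D^2E[(m_x,p_x)]+E_mS+\cR_E\,p_x .
\end{equation}
The solutions of $\cL E=0$ are the entropies of \eqref{TW}. We need two of them, both singular on the parabola $h=0$.

For $m>0$ let $y=\sqrt3\,p/(2\sqrt m)$, so that $h=m(1-y^2)$. Let
\[
\theta(y)=\frac{\arcsin y}{\sqrt{1-y^2}}\quad(|y|<1),\qquad
\theta(y)=-\operatorname{sgn}(y)\frac{\operatorname{arccosh}|y|}{\sqrt{y^2-1}}\quad(|y|>1).
\]
The function $(1-y^2)\theta$ is locally absolutely continuous, with derivative $1-y\theta$. Define
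\[
G(m,p)=\int_0^p\big(m-\tfrac34s^2\big)_+^{1/2}\,ds,
\]
and define $H$, up to a constant, by
\[
H_m=-\tfrac12(\ln m)^2-\tfrac43\int_0^y\theta,\qquad
H_p=2p-p\ln m-\tfrac4{\sqrt3}\sqrt m\,(1-y^2)\theta(y).
\]

\begin{lem}\label{L-GH}
The functions $G$ and $H$ are well defined and belong to $C^1\cap W^{2,1}_{\rm loc}$ on $\{m>0\}$. The function $H$ is even in $p$, and $|G_m|\le1$. For $|y|\ne1$ we have $\cL G=\cL H=0$ and
\begin{equation}\label{dom}
|D^2G[\xi]|\le D^2H[\xi]+C\big(1+|\ln m|+\ln(1+|p|)\big)\Big(\frac{\xi_1^2}m+\xi_2^2\Big),\qquad\xi\in\R^2 .
\end{equation}
\end{lem}

\begin{proof}
Differentiation gives
\[
mH_{mm}=-\ln m+\tfrac23y\theta,\qquad
\partial_pH_m=\partial_mH_p=-\frac{2\theta}{\sqrt{3m}},\qquad
H_{pp}=-\ln m+2y\theta .
\]
Hence $H$ exists and $\cL H=0$. It is even in $p$ because $H_p$ is odd. For $|y|<1$ we have $G_m=\arcsin y/\sqrt3$ and
\[
\big(mG_{mm},\ \sqrt m\,G_{mp},\ G_{pp}\big)=\frac1{2\sqrt{1-y^2}}\Big(-\frac y{\sqrt3},\ 1,\ -\sqrt3\,y\Big).
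\]
For $|y|>1$ we have $G=\pm\pi m/(2\sqrt3)$. This proves all the claims except \eqref{dom}.

Put $z=(\xi_1/\sqrt{3m},\xi_2)$ and $B=y|z|^2-2z_1z_2$. Then
\[
D^2H[\xi]=-(3z_1^2+z_2^2)\ln m+2\theta B,\qquad
D^2G[\xi]=-\frac{\sqrt3\,B}{2\sqrt{1-y^2}}\quad(|y|<1).
\]
If $|y|>1$, then $D^2G=0$ and $|\theta B|\le C\ln(2+|y|)\,|z|^2$, which gives \eqref{dom}. If $0\le y<1$, then $B=(z_1-z_2)^2-(1-y)|z|^2$, so $|B|\le B+2(1-y)|z|^2$. Therefore
\[
2\theta B=\frac{\pi-2\arccos y}{\sqrt{1-y^2}}\,B\ge\frac{\pi|B|}{\sqrt{1-y^2}}-C|z|^2,
\]
and \eqref{dom} follows again. The case $-1<y<0$ is symmetric.
\end{proof}

We now use $G$ to build a weight that increases along the flow wherever $h>0$. The role of $H$ is to control the viscous error.

\begin{lem}\label{L-Pi}
There are $t_0\ge1$, a $C^2$ function $P(t,x)$ with $|P|\le u$, and a continuous function $g(t)\ge\int\psi\cD\,dx$, such that $\Pi=\int_x^\infty P$ satisfies
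\begin{equation}\label{Pi}
\cP\Pi\ge\tfrac23h_+^{3/2}-g(t)\qquad\text{for }t\ge t_0,\ x\ge0,
\end{equation}
and
\begin{equation}\label{intg}
\int_{t_0}^Tg\,dt\le C\ell^2\cB(T)+o(T).
\end{equation}
\end{lem}

\begin{proof}
Choose $t_0$ so that $m,|p|\le\eps^{-9}$ for $t\ge t_0$ (Lemma \ref{L-poly}). All bounds below refer to this range of $(m,p)$.

\smallskip
\noindent{\bf Step 1.} We regularize the entropies. Let $\varrho(s)=\eps^{-1}\varrho_1(s/\eps)$, where $\varrho_1$ is a fixed smooth probability density supported in $[1,2]$. For $E\in\{G,H\}$ put
\[
\bar E(m,p)=\int E(m+s,p)\varrho(s)\,ds,\qquad m\ge0 .
\]
Then $\bar E\in C^2$. Indeed, an $m$-derivative can be moved onto $\varrho$, and $E_{pp}=mE_{mm}-pE_{mp}$. Since $\cL\bar E=-\int sE_{mm}(m+s,p)\varrho(s)\,ds$, we have
\[
\cR_{\bar E}=\int\big(E_m(m+s,p)-E_m(s,p)\big)\,s\varrho(s)\,ds .
\]
The function $s\varrho(s)$ differs from its translate by $m$ by at most $C\min\{m,\eps\}\le C\sqrt{\eps m}$ in $L^1$. At all points that occur here, $|G_m|\le1$ and $|H_m|\le C\ell^2$. Since $\sqrt{\eps m}\,|p_x|\le\cD$, we get from \eqref{SD}
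\begin{equation}\label{sources}
|\bar G_mS|+|\cR_{\bar G}\,p_x|\le C\cD,\qquad
|\bar H_mS|+|\cR_{\bar H}\,p_x|\le C\ell^2\cD .
\end{equation}
Averaging \eqref{dom} and using \eqref{SD} gives
\begin{equation}\label{dom2}
\eps\big|D^2\bar G[(m_x,p_x)]\big|\le\eps D^2\bar H[(m_x,p_x)]+C\ell\,\cD .
\end{equation}
Moreover, $\int_{s>3p^2/4}\sqrt s\,(s-\frac34p^2)^{-1/2}\varrho(s)\,ds\le C$ for every $p$. Hence, with $j(p)=\bar G(0,p)$,
\begin{equation}\label{j}
|j'|\le\sqrt{2\eps},\qquad|j''|\le C,\qquad|\bar H_{pp}(0,p)|\le C\ell .
\end{equation}

\noindent{\bf Step 2.} Let $P=\bar G(m,p)-j(p)$. Then $|P|\le m\le u$, and $Q_{\bar G}=pP+\Phi$ with
\[
\Phi=\int_0^m\bar G_p(n,p)\,dn\ge\int_0^m\big(n-\tfrac34p^2\big)_+^{1/2}dn=\tfrac23h_+^{3/2}.
\]
By \eqref{balance} and \eqref{mp},
\[
\cA P=-\Phi_x-\eps D^2\bar G[(m_x,p_x)]+\bar G_mS+\cR_{\bar G}\,p_x+j'm_x+\eps j''p_x^2 .
\]
We have $|j'm_x|\le\eps m_x^2/m+m$. So the last four terms are bounded by $C\cD$, in view of \eqref{SD}, \eqref{sources} and \eqref{j}. By \eqref{rules}, inequality \eqref{Pi} holds with
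\[
g(t)=\int\psi\Big(\eps\big|D^2\bar G[(m_x,p_x)]\big|+C\cD\Big)dx,\qquad C\ge1 .
\]

\noindent{\bf Step 3.} Apply \eqref{balance} to $\tilde H=\bar H-\bar H(0,0)$ and test with $\psi$. By \eqref{behind} and \eqref{sources},
\[
\eps\int_{t_0}^T\!\!\int\psi\,D^2\bar H[(m_x,p_x)]\le\int\psi|\tilde H|\Big|_{t=T}+C\ell^2\cB(T)+o(T).
\]
Since $\tilde H$ is even in $p$, \eqref{j} gives $|\tilde H|\le C\ell^2(m+p^2)$. Also, by \eqref{mp}, \eqref{SD} and \eqref{behind},
\[
\int\psi\,m(T,x)\,dx=\int_1^T\!\!\int\psi S+o(T)\le C\cB(T)+o(T).
\]
Combining these bounds with \eqref{dom2} proves \eqref{intg}.
\end{proof}

\subsection{Proof of Theorem \ref{T-low}(1)}

Let $K=8+9b$. Choose $A=A(b)>0$ such that
\begin{equation}\label{A}
\tfrac23As^{3/2}-(K+3b)e^Ks\ge-\tfrac18\qquad\text{for all }s\ge0 .
\end{equation}
With $\Pi$ from Lemma \ref{L-Pi}, define
\[
f=e^{Kv},\qquad\omega=f+\max\big\{-\tfrac12,\min\{A\Pi,\tfrac12\}\big\},\qquad
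M_1=\int_x^\infty u,\qquad M_2=\int_x^\infty u\omega .
\]
Then $\frac12\le\omega\le\frac32f$ and $\frac12M_1\le M_2\le CM_1$. For $x\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
\sup_{[x,\infty)}u\le\int_x^\infty|u_x|\le\big(M_1g/\eps\big)^{1/2}.
\end{equation}
By Proposition \ref{P}(1), we may increase $t_0$ so that $M_1(t,0)>2$ and $\zeta(t,0)>\frac12$ for $t\ge t_0$.

Let $\gamma(\zeta)=1-\exp\big(-16\ell(\zeta-\frac14)_+^2\big)$. Then $\gamma(\frac12)=1-\eps$, and on $(\frac14,1]$
\begin{equation}\label{gamma}
\gamma'>0,\qquad(\gamma')^3\le C\ell^{3/2}\gamma,\qquad\gamma''\ge-32\ell\gamma' .
\end{equation}
Let $\kappa$ solve
\begin{equation}\label{kappa}
\kappa'=\kappa\Big(\tfrac18(1-\ell\kappa^2)-C_1g(t)\Big),\qquad0<\kappa(t_0)\le\ell^{-1/2},
\end{equation}
with $C_1>0$ to be fixed below. Then $0<\kappa\le\ell^{-1/2}$ for $t\ge t_0$. The barriers are
\[
\Gamma_1=2\sqrt\eps\,\kappa(t)\gamma(\zeta),\qquad\Gamma_2=\kappa(t)^2\gamma(\zeta)^2 .
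\]
Note that $\Gamma_1^2=4\eps\Gamma_2$. The first barrier handles masses of order $\eps$ or less, and the second handles larger masses.

\begin{lem}\label{L-barrier}
If $C_1=C_1(b)$ is large, $\eps$ is small, and $\kappa(t_0)$ is small in terms of the solution, then $M_i>\Gamma_i$ on $[t_0,\infty)\times[0,\infty)$ for $i=1,2$.
\end{lem}

\begin{proof}
Both inequalities hold at $x=0$. They hold for large $x$, locally uniformly in $t$, because $\gamma(\zeta)$ vanishes there. They hold at $t=t_0$ if $\kappa(t_0)$ is small. If the lemma fails, there are therefore a first time $t>t_0$, a point $x>0$ and an index $i$ with $M_i=\Gamma_i$ at $(t,x)$. Both inequalities hold in the weak sense up to time $t$, and $\zeta(t,x)>\frac14$. We claim that $M_i$ is $C^{1,2}$ near $(t,x)$ and that, for a suitable $C_1=C_1(b)$,
\begin{equation}\label{growth}
\cP M_i\ge\big(\tfrac12-C_1g\big)M_i\qquad\text{at }(t,x).
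\end{equation}

\noindent{\bf Case 1:} $i=1$. Here $M_1^2=4\eps\Gamma_2\le4\eps M_2$, so $M_1\le C\eps$. By \eqref{rules} and \eqref{sup},
\[
\cP M_1=M_1-b\int_x^\infty u^2\ge(1-C\sqrt g)M_1,
\]
and \eqref{growth} follows.

\smallskip
\noindent{\bf Case 2:} $i=2$. Here $M_1^2\ge4\eps\Gamma_2=4\eps M_2\ge2\eps M_1$ and $M_1\le2\Gamma_2$. Thus
\[
2\eps\le M_1(t,x)\le2/\ell .
\]
Since $|\Pi|\le M_1$, the truncation in $\omega$ is inactive near $x$ and to its right, at all times near $t$. In that region $\omega=f+A\Pi$, so $\omega_x=Kfp-AP$. By \eqref{Pi} and $\eps K^2\le1$,
\[
\cP\omega\ge(K-1)fp^2-Kfm+\tfrac23Ah_+^{3/2}-Ag .
\]
Using \eqref{sup} and $\eps\le M_1$, we find
\[
2\eps\int_x^\infty|u_x\omega_x|\le\int_x^\infty\Big(fup^2+C\eps^2\frac{u_x^2}u+C\eps u|u_x|\Big)\le\int_x^\infty fup^2+CgM_1 .
\]
Hence \eqref{rules} yields
\begin{equation}\label{M2}
\cP M_2\ge M_2-CgM_1+\int_x^\infty u\,\Xi,\qquad
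\Xi=(K-2)fp^2-Kfm-b\omega u+\tfrac23Ah_+^{3/2}.
\end{equation}
Where $v>\frac12$ we have $\omega u\le3fm$. Since $K-2=\frac34(K+3b)$, inequality \eqref{A} gives there
\[
\Xi\ge-(K+3b)fh+\tfrac23Ah_+^{3/2}\ge-\tfrac18 .
\]
On the compact set $Y=\{x'\ge x:\ v(t,x')\le\frac12\}$ we only have $\Xi\ge-Cu$, but this set carries little mass. Indeed, if $Y$ is nonempty and $x_1=\max Y$, then
\[
M_2(t,x_1)\ge\kappa^2(1-\eps)^2\ge(1-2\eps)M_2(t,x).
\]
So $\int_Yu\le2\int_x^{x_1}u\omega\le C\eps M_1$. By \eqref{sup} and $M_1\le1$, it follows that $\int_Yu^2\le C\sqrt\eps\,(1+g)M_1$. Now \eqref{M2} gives
\[
\cP M_2\ge M_2-\big(\tfrac18+C\sqrt\eps+Cg\big)M_1,
\]
which implies \eqref{growth} because $M_1\le2M_2$.

\smallskip
In both cases the only information used about $\kappa$ was $0<\kappa\le\ell^{-1/2}$. We may therefore use the constant $C_1$ of \eqref{growth} in \eqref{kappa}.

Let $k=\partial_\zeta\Gamma_i>0$ at the contact point. The condition $\partial_x(M_i-\Gamma_i)=0$ reads $u=kp$ if $i=1$, and $u\omega=kp$ if $i=2$. In either case $m\le u\le2kp$. By \eqref{gamma} and $\kappa^2\le1/\ell$,
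\[
\eps\,\partial_\zeta^2\Gamma_i\ge-\tfrac12k,\qquad k^3\le C\ell^{-1/2}\Gamma_i .
\]
Since $\cP\zeta=m-p^2$, we obtain
\[
\cP\Gamma_i\le i\frac{\kappa'}\kappa\Gamma_i+k\big(m-\tfrac12p^2\big)
\le\big(\tfrac14-C_1g\big)\Gamma_i+2k^3<\big(\tfrac12-C_1g\big)\Gamma_i .
\]
With \eqref{growth}, this gives $\cP(M_i-\Gamma_i)>0$, which is impossible at a first contact point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-low}(1)]
For $t\ge t_0$, let $x>0$ be the largest point with $v(t,x)=\frac12$. Then $u\le2m$ on $[x,\infty)$, and Lemma \ref{L-barrier} gives
\[
(1-\eps)^2\kappa(t)^2\le M_2(t,x)\le C\int\psi m .
\]
Divide \eqref{kappa} by $\kappa$, integrate, and use $\kappa(T)\le1$ and \eqref{intg}. This yields
\[
\frac{T-t_0}8\le\frac\ell8\int_{t_0}^T\kappa^2+C_1\int_{t_0}^Tg-\ln\kappa(t_0)\le C\ell^2\cB(T)+o(T).
\]
The same bound holds for the reflected solution. Lemma \ref{L-budget} now gives $\underline c\ge1/(C\ell^2)$.
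\end{proof}

\subsection{Proof of Theorem \ref{T-low}(2)}

Assume $b<1/3$, $u_0\in X_1$ and $v_0\equiv1$.

\smallskip
\noindent{\bf Step 1.} We show that $h>0$ for $t>0$. By \eqref{mp} and \eqref{S},
\begin{align*}
h_t-\eps h_{xx}={}&\Big(\frac p2-\frac{2\eps p}v\Big)h_x+\Big(\frac{2\eps p^2}{v^2}-p_x-(1+b)u\Big)h\\
&+m+\frac{1-3b}4\,up^2+\frac{3\eps}2\Big(p_x-\frac{p^2}v\Big)^2 .
\end{align*}
The second line is nonnegative. The coefficients in the first line are bounded on bounded time intervals, by Proposition \ref{P}(3) and $v\ge\exp(-t\sup u)$. Since $h(0,\cdot)=u(0,\cdot)$ is nonnegative and nonzero, the claim follows from the strong maximum principle.

Consequently, the function
\[
w(t,x)=\min_{\alpha>0}\frac{m-\alpha^2|p|+\frac13\alpha^4}\alpha=\min_{\alpha>0}\frac{h+\frac13(\alpha^2-\frac32|p|)^2}\alpha
\]
is positive and continuous for $t>0$. Its level sets in the $(m,p)$ plane bound invariant regions of the type found in \cite{TW}.

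\smallskip
\noindent{\bf Step 2.} Fix $\beta\in C_c^\infty((\frac14,\frac34))$ with $0\le\beta\le1$ and $\beta=1$ on $[\frac38,\frac58]$. Let
\[
R=\mu(t)\beta(v),\qquad\mu'=\tfrac18\mu(1-\mu/\mu_0),
\]
where $\mu_0=\mu_0(b)>0$ is small. Choose $\mu(1)\in(0,\mu_0)$ so that $w>R$ at $t=1$. We claim that $w>R$ for all $t\ge1$.

Otherwise there is a first contact point $(t,x)$, because $R$ vanishes for large $|x|$, locally uniformly in $t$. At this point $\frac14<v<\frac34$, and by reflection we may assume $p\ge0$. The function
\[
F(t,x,\alpha)=m-\alpha^2p+\tfrac13\alpha^4-\alpha R
\]
is nonnegative for all $x$ and all $\alpha>0$ up to time $t$. It vanishes at $(t,x,\alpha)$ for some $\alpha>0$. There $F_t\le0$, and the relations $F=F_\alpha=F_x=0$ give
\begin{equation}\label{contact}
p=\frac23\alpha^2-\frac R{2\alpha},\qquad m=\alpha^2(\alpha^2-p)=\frac{\alpha^4}3+\frac{\alpha R}2,\qquad m_x=\alpha^2p_x+\alpha R_vp .
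\end{equation}
Put $q=p_x+R_vp/(2\alpha)$. Then $F_{x\alpha}=-2\alpha q$ and $F_{\alpha\alpha}=4\alpha^2-2p\le4\alpha^2$. The Hessian of $F$ in $(x,\alpha)$ is nonnegative, so $F_{xx}\ge q^2$. By \eqref{scaled} and \eqref{mp},
\[
F_t-\eps F_{xx}=(\alpha^2-p)m_x-mp_x+S-\alpha\mu'\beta+\alpha R_vm+\eps\alpha R_{vv}p^2 .
\]
Insert \eqref{S} and \eqref{contact}, and note that $m_x=\alpha^2q+\frac12\alpha R_vp$. This gives
\begin{align*}
F_t\ge{}&m-\alpha\mu'\beta+\frac mv\big(p^2-(1+b)m\big)+mR_v\Big(\alpha+\frac p\alpha\Big)\\
&+\eps\Big(q^2-\frac{2\alpha^2pq}v-\frac{\alpha R_vp^2}v+\alpha R_{vv}p^2\Big).
\end{align*}
From \eqref{contact} and Step 1,
\[
\alpha\mu'\beta\le\tfrac14m,\qquad0\le p\le\tfrac23\alpha^2,\qquad p^2\le\tfrac43m,\qquad
p^2-(1+b)m\ge\tfrac{1-3b}9\alpha^4-2\alpha R .
\]
Also $R+|R_v|+|R_{vv}|\le C\mu_0$. Hence
\[
\frac{F_t}m\ge\frac34+\Big(\frac{1-3b}9-C\eps\Big)\alpha^4-C\mu_0\alpha .
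\]
If $\eps$ and $\mu_0$ are small, the right side is positive for every $\alpha>0$. This contradiction proves the claim.

\smallskip
\noindent{\bf Step 3.} For large $t$ we have $\mu\ge\mu_0/2$ and $v(t,0)<\frac38$. Taking $\alpha=\mu_0^{1/3}$ in the inequality $w>R$ gives $m\ge\mu_0^{2/3}|v_x|$ wherever $v\in[\frac38,\frac58]$. Since $v(t,x)\to1$ as $x\to\infty$,
\[
\int_0^\infty m\,dx\ge\tfrac14\mu_0^{2/3}\qquad\text{for all large }t .
\]
Thus $\liminf_{T\to\infty}\cB(T)/T\ge\frac14\mu_0^{2/3}$, also after a reflection. Lemma \ref{L-budget} completes the proof. \qed

\section{Upper bound of spreading speeds}

We keep the variables of Subsection \ref{S-scale}, now with any $\eps>0$.

\begin{proof}[Proof of Theorem \ref{T-up}]
Let $\omega=1+b\zeta\in[1,1+b]$ and $Z=u\omega+\eps bp^2/v$. When \eqref{rules} and \eqref{fisher} are combined, the terms containing $pu_x$ cancel. Since $um\le u^2\omega$, we obtain
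\[
Z_t+(u\omega p)_x-\eps Z_{xx}\le u\omega-bup^2 .
\]
Let $\lambda=\big(\eps+\frac{1+b}{4b}\big)^{-1/2}$. Because $\lambda<\eps^{-1/2}$, the functions $Ze^{\pm\lambda x}$ are integrable for $t>0$. Using $\lambda\omega|p|-bp^2\le\lambda^2\omega(1+b)/(4b)$, we find
\[
\frac d{dt}\int Ze^{\pm\lambda x}\le\Big(1+\eps\lambda^2+\frac{1+b}{4b}\lambda^2\Big)\int Ze^{\pm\lambda x}=2\int Ze^{\pm\lambda x}.
\]
Hence $\int_{|x|\ge ct}u\to0$ for every $c>2/\lambda$. As $u$ is uniformly Lipschitz for $t\ge1$, also $\sup_{|x|\ge ct}u\to0$. In the original variables, this says
\[
\cupp\le2\sqrt{a\chi}/\lambda=\sqrt{a\big(4+(1+b^{-1})\chi\big)} .\qedhere
\]
\end{proof}

\section{Existence of spreading speeds}

We return to the variables of \eqref{main} and assume the hypotheses of Theorem \ref{T-rep}. Fix $\delta>0$ and $\lambda\in(0,\sqrt a)$. In this section constants may depend on $\delta$, $\lambda$ and the solution.

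\subsection{A transformation of the tail mass}

If $N\ge2$, the solution is radial by uniqueness, and we write $r=|x|$. If $N=1$, we treat the half-lines $r=x>0$ and $r=-x>0$ separately. Put
\[
w_0=r^{N-1}u,\qquad V=|\chi|v-(N-1)\ln r .
\]
Since $\chi\le0$, $uv\ge0$ and $v_r$ is bounded, there is $r_0\ge1$ such that on $\Omega=[1,\infty)\times[r_0,\infty)$
\begin{equation}\label{radial}
\partial_tw_0\le(\partial_rw_0+w_0V_r)_r+aw_0,\qquad V_t\le\tau^{-1}V_{rr}+\delta .
\end{equation}
All derivatives of $V$ are bounded on $\Omega$.

Call a smooth function $w\ge0$ on $\Omega$ \emph{tame} if, for some $C$,
\[
w\le C(t+r)^C\min\big\{1,e^{-\sqrt a(r-c_1t)}\big\},
\]
and each derivative of $w$ is $O(r^Ce^{-\sqrt a\,r})$ locally uniformly in $t$. By Proposition \ref{P} and the remarks after it, $w_0$ is tame.

\begin{lem}\label{L-transform}
Let $w$ be tame and suppose that $w_t\le(w_r+swV_r)_r+\alpha w$ on $\Omega$ for constants $s,\alpha$. Let $\theta\in[0,1]$. Then $W=e^{\theta V}\int_r^\infty w$ is tame,
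\begin{equation}\label{W}
W_t\le W_{rr}+(s-2\theta)V_rW_r+\Big(\theta(\tau^{-1}-1)V_{rr}-\theta(s-\theta)V_r^2+\alpha+\theta\delta\Big)W,
\end{equation}
and
\begin{equation}\label{back}
\int_{r+1}^\infty w\le(r+1)^{N-1}\int_r^{r+1}W .
\end{equation}
\end{lem}

\begin{proof}
Tameness is preserved by integration over $[r,\infty)$ and by multiplication by $e^{\theta V}$. The function $M=\int_r^\infty w$ satisfies $M_t\le M_{rr}+sV_rM_r+\alpha M$. Substituting $M=e^{-\theta V}W$ gives
\[
W_t\le W_{rr}+(s-2\theta)V_rW_r+\big(\theta V_t-\theta V_{rr}-\theta(s-\theta)V_r^2+\alpha\big)W .
\]
Now \eqref{W} follows from \eqref{radial}. Inequality \eqref{back} holds because $M$ is nonincreasing in $r$ and $e^{-\theta V}\le r^{N-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T-rep}}

We claim that, for $t\ge1$ and large $r$,
\begin{equation}\label{goal}
\int_r^\infty w_0\le Cr^Ce^{-\lambda r+(\lambda^2+a+2\delta)t}.
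\end{equation}
Let $\varphi\ge0$ be smooth, with $\varphi=0$ near $r_0$ and $\varphi=e^{\lambda r}$ for $r\ge r_0+1$. Note that a tame function is $O(t^C)$ on $[r_0,r_0+1]$.

\smallskip
\noindent{\bf Case 1:} $\tau\ge\frac12$. Apply Lemma \ref{L-transform} to $w_0$ with $s=1$ and $\theta=\frac12$. With $\nu=\tau^{-1}-1\in(-1,1]$,
\[
W_t\le W_{rr}+\Big(\frac\nu2V_{rr}-\frac14V_r^2+a+\delta\Big)W .
\]
Multiply by $\varphi^2W$ and integrate by parts. For $Y=\varphi W$ we get
\[
\frac12\frac d{dt}\int Y^2\le-\int\Big(Y_r^2+\nu V_rYY_r+\frac14V_r^2Y^2\Big)+\int\varphi_r^2W^2+(a+\delta)\int Y^2 .
\]
The first integrand on the right is nonnegative because $|\nu|\le1$. Thus
\[
\frac12\frac d{dt}\int Y^2\le(\lambda^2+a+\delta)\int Y^2+Ct^C .
\]
Hence $\|Y(t)\|_{L^2}\le Ce^{(\lambda^2+a+\delta)t}$, and \eqref{goal} follows from \eqref{back}.

\smallskip
\noindent{\bf Case 2:} $\tau<\frac12$. Define
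\[
s_j=\Big(\frac{1-\tau}{1+\tau}\Big)^j,\qquad\theta_j=\frac{\tau s_j}{1+\tau},\qquad
w_{j+1}=e^{\theta_jV}\int_r^\infty w_j\qquad(j\ge0).
\]
These parameters satisfy
\[
s_j-2\theta_j=\theta_j(\tau^{-1}-1)=s_{j+1},\qquad0<\theta_j<s_j,\qquad\sum_{j\ge0}\theta_j=\tfrac12 .
\]
So in \eqref{W} the terms $V_rW_r$ and $V_{rr}W$ combine into a derivative, and the term containing $V_r^2$ can be dropped. By induction, each $w_j$ is tame and
\[
\partial_tw_j\le(\partial_rw_j+s_jw_jV_r)_r+\Big(a+\delta\sum_{i<j}\theta_i\Big)w_j .
\]
Since $s_j\to0$, we can fix $k$ with $\lambda s_k\sup_\Omega|V_r|\le\delta$. Testing with $\varphi$ gives
\[
\frac d{dt}\int\varphi w_k\le(\lambda^2+a+2\delta)\int\varphi w_k+Ct^C .
\]
Hence $\int_r^\infty w_k\le Ce^{-\lambda r+(\lambda^2+a+2\delta)t}$ for $r\ge r_0+1$. Applying \eqref{back} $k$ times yields \eqref{goal}.

\smallskip
By \eqref{goal}, $\int_{|x|\ge ct}u\to0$ for every $c>(\lambda^2+a+2\delta)/\lambda$. Since $u$ is uniformly Lipschitz for $t\ge1$, it follows that $\cupp\le(\lambda^2+a+2\delta)/\lambda$. Letting $\delta\to0$ and $\lambda\to\sqrt a$ gives $\cupp\le2\sqrt a$. Together with Proposition \ref{P}(1), this proves the theorem. \qed

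\appendix
\section{Appendix: Proof of Lemma \ref{L-poly}}

Solutions of \eqref{main} are global when $N=1$; see \cite[Remark 2.2(1)]{HSZ}. Replacing $(u,v)$ by $(a^{-1}u,v)(t/a,x/\sqrt a)$, we may work with \eqref{main} for $a=\tau=1$. The function $p$ of the lemma then corresponds to $\sqrt\chi\,v_x$. Put $\Lambda=1+\chi$. Constants $C$ depend only on $b$.

For $x_0\in\R$ let $\rho(x)=\exp\big(-\sqrt{1+(x-x_0)^2}\big)$, so that $|\rho'|,|\rho''|\le\rho$. Then
\[
\frac d{dt}\int\rho u\le\int\rho\big(2u+\chi u|v_x|-bu^2\big)\le C-\int\rho u+\frac{\chi^2}{2b}\int\rho v_x^2,
\qquad
\frac d{dt}\int\rho v^2\le C-2\int\rho v_x^2 .
\]
Thus $y=\int\rho\big(u+\frac{\chi^2}{4b}v^2\big)$ satisfies $y'\le-y+C\Lambda^2$. Write $\|w\|_*=\sup_{x_0}\int_{x_0}^{x_0+1}|w|$, and for $t\ge2$ set
\[
I(t)=\sup_{t-2\le s\le t}\|u(s)\|_*,\qquad U(t)=\sup_{t-2\le s\le t}\|u(s)\|_\infty,\qquad J=U^{1/4}I^{3/4}.
\]
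We have shown that $I$ is bounded and that $\limsup_{t\to\infty}I\le C\Lambda^2$.

The heat semigroup satisfies $\|e^\Delta w\|_\infty\le C\|w\|_*$ and, for $0<s\le1$,
\[
\|\partial_xe^{s\Delta}w\|_\infty\le C\min\big\{s^{-1/2}\|w\|_\infty,\ s^{-1}\|w\|_*\big\}\le Cs^{-7/8}\|w\|_\infty^{1/4}\|w\|_*^{3/4}.
\]
Duhamel's formula for $v$ on intervals of length one gives $\|v_x(s)\|_\infty\le C(1+J(t))$ for $t-1\le s\le t$. Duhamel's formula for $u$ on $[t-1,t]$, together with $u(1-bu)\le1/(4b)$, then gives
\[
\|u(t)\|_\infty\le C(1+I)+C\Lambda J(1+J)\le\tfrac12U(t)+C\Lambda^2\big(1+I(t)\big)^3 .
\]
Hence $u$ is bounded, and
\[
\limsup_{t\to\infty}\|u(t)\|_\infty\le C\Lambda^8,\qquad
\limsup_{t\to\infty}\sqrt\chi\,\|v_x(t)\|_\infty\le C\Lambda^4 .
\]
The sum of these bounds is less than $\chi^9$ when $\chi$ is large in terms of $b$. \qed

\end{document}
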